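\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\lt}{\langle t\rangle}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\bN}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\OX}{O_{\mathcal X}}
\newcommand{\ON}{O_{\mathcal N}}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\tv}{\tilde v}

\begin{document}

\title{Sharp Range of the Hilbert Expansion\\ for the Vlasov-Poisson-Boltzmann System}
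\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sum\e^nF_n$ be the Hilbert series of the hard-sphere system
\begin{equation}\label{vpb}
\partial_tF^\e+v\cdot\nabla_xF^\e+E^\e\cdot\nabla_vF^\e=\frac1\e Q(F^\e,F^\e),\qquad
E^\e=\nabla\Delta^{-1}\Big(\int_{\mathbb R^3}F^\e dv-1\Big),
\end{equation}
around a global irrotational Euler-Poisson flow whose gradient decays like $t^{-b}$ with $b>5/4$. The flow need not be small or neutral. For well-prepared data we compute the leading part of the truncation error. For every nonconstant flow and every $N$ this gives, in an $L^2$ type norm and for large $t$,
\begin{equation*}
\Big\|F^\e-\sum_{n<N}\e^nF_n\Big\|\asymp\frac{(\e t)^N}{1+\e t}.
\end{equation*}
The series is therefore asymptotic precisely for $t=o(1/\e)$. It had been justified for $t\le\e^{-m}$ with $m<1/2$. We also give a resummation which is accurate to any prescribed order, uniformly in time. All estimates hold on $[0,\infty)$ when an incompressible flow generated by the first corrector is global, and otherwise the pointwise estimate fails at its blow-up time. That flow is global for small data, for spherically symmetric data and, around each Euler-Poisson flow as above, for an open set of correctors.
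\end{abstract}

\numberwithin{equation}{section}

\section{Introduction and Formulation}

System \eqref{vpb} models electrons with density $F^\e(t,x,v)$, $x,v\in\mathbb R^3$, in a fixed uniform background of ions. Here $\e$ is the Knudsen number and $Q$ is the symmetrized hard-sphere operator,
\[
Q(f,g)=\frac12\int_{\mathbb R^3\times S^2}|(v-v_*)\cdot\omega|\,\{f'g'_*+f'_*g'-fg_*-f_*g\}\,dv_*d\omega .
\]
Units are chosen so that the density and temperature at infinity equal one. Guo and Jang \cite{GJ} justified the expansion $F^\e=\sum_{n<2k}\e^nF_n+\e^kF_R^\e$, $k\ge6$, around small, neutral, irrotational Euler-Poisson flows for $t\le\e^{-\frac12\frac{2k-3}{2k-2}}$. We determine how long the expansion really lasts, and what takes its place afterwards.

Write $\lt=1+t$, $\lv=1+|v|$, $\nabla=\nabla_x$, and let $\GG$ be the $L^2$ projection onto gradients. Put
\[
\HH=\{Y=(\varrho,w,\vartheta,e)\in H^\infty(\mathbb R^3):\ e=\GG e,\ \varrho=\nabla\cdot e\},\qquad U_*=(1,0,1,0).
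\]
A \emph{state} is $U=(\rho,u,\theta,E)\in U_*+\HH$ with $\rho,\theta>0$. Note that $\rho-1=\nabla\cdot E$ is a derivative of $U$. Let $M_U=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta}$, let $M_U'$ be its differential in $U$, and set $\mathsf M=M'_{U_*}$. A function is \emph{microscopic} if its moments against $1,v,|v|^2$ vanish. Let $P_U$ project onto the range of $M_U'$ along the microscopic functions, and put $P_U^\perp=1-P_U$ and $L_Ug=2Q(M_U,g)$. The Euler-Poisson operator is
\[
\bR_0(U)=\Big(\partial_t\rho+\nabla\cdot(\rho u),\ \ \partial_tu+u\cdot\nabla u+\tfrac\theta\rho\nabla\rho+\nabla\theta-E,\ \ \partial_t\theta+u\cdot\nabla\theta+\tfrac23\theta\nabla\cdot u,\ \ \partial_tE+\GG(\rho u)\Big).
\]
Let $T=\partial_t+v\cdot\nabla+E\cdot\nabla_v$. For $F=M_U+G$ with $G$ microscopic,
\begin{equation}\label{split}
TF-\tfrac1\e Q(F,F)=M_U'\{\bR_0(U)-\mathbf J(U,G)\}+P_U^\perp(v\cdot\nabla M_U+TG)-\tfrac1\e\{L_UG+Q(G,G)\}.
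\end{equation}
Here $\mathbf J$ has zero first and last components and is defined by $M_U'\mathbf J(U,G)=-P_U(v\cdot\nabla G)$. The microscopic part of \eqref{split} vanishes formally for $G=\sum_{n\ge1}\e^nG_n[U]$, where
\begin{equation}\label{Gn}
G_1=L_U^{-1}P_U^\perp(v\cdot\nabla M_U),\qquad G_{n+1}=L_U^{-1}\Big\{P_U^\perp TG_n-\sum_{i+j=n+1}Q(G_i,G_j)\Big\}.
\end{equation}
We do not eliminate the time derivatives of $U$ from $G_n$. Define
\[
\bD_n[U]=\mathbf J(U,G_n[U]),\qquad \bR_J=\bR_0-\sum_{n=1}^J\e^n\bD_n,\qquad \mathcal F_J[U]=M_U+\sum_{n=1}^J\e^nG_n[U].
\]
The equation $\bR_1(U)=0$ is the compressible Navier-Stokes-Fourier-Poisson system. Indeed (see \cite{LYY}), with $\sigma(u)=\nabla u+\nabla u^t-\frac23(\nabla\cdot u)\mathrm{Id}$ and smooth $\mu,\kappa>0$,
\[
\bD_1[U]=\Big(0,\ \tfrac1\rho\nabla\cdot(\mu(\theta)\sigma(u)),\ \tfrac2{3\rho}\{\nabla\cdot(\kappa(\theta)\nabla\theta)+\mu(\theta)\sigma(u):\nabla u\},\ 0\Big).
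\]
A formal series $U=\sum\e^nU_n$ solves $\bR_\infty(U)=0$ when $\bR_0(U_0)=0$ and each $U_n$, $n\ge1$, solves a linearized Euler-Poisson system whose source depends on the earlier terms. The data $U_n(0)\in\HH$ are free. The Hilbert series is $\sum\e^nF_n=\mathcal F_\infty[\sum\e^nU_n]$.

We call a global, bounded, smooth state $U_0$ with $\inf\rho_0>0$ a \emph{dispersive flow} if
\begin{equation}\label{disp}
\bR_0(U_0)=0,\quad \nabla\times u_0=0,\quad\theta_0=\rho_0^{2/3},\quad \|\nabla U_0(t)\|_{L^\infty}\le C\lt^{-b_0}\ \text{ for some }b_0>\tfrac54 .
\end{equation}
The flows of \cite{G98}, which are those used in \cite{GJ}, satisfy this for every $b_0<3/2$. Writing $\mu=\mu(1)$ and $\kappa=\kappa(1)$, we set
\[
V_0=(\rho_0-1,\,u_0,\,\tfrac23(\rho_0-1),\,E_0),\qquad \Lambda=(1-\tfrac53\Delta)^{1/2},\qquad \Gamma=-\tfrac23\mu\Delta+\tfrac29\kappa\Lambda^{-2}\Delta^2 .
\]
Plasma waves have frequency $\Lambda$ and damping rate $\e\Gamma$. The non-oscillating part $Z=(\varrho,w,\vartheta,e)\in\HH$ of the first corrector evolves in the slow time $\tau=\e t$ by the incompressible system
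\begin{equation}\label{slow}
\begin{gathered}
\partial_\tau w+w\cdot\nabla w+\nabla\pi=\mu\Delta w+\varrho\nabla\vartheta,\qquad
(\partial_\tau+w\cdot\nabla)(\tfrac32\vartheta-\varrho)=\kappa\Delta\vartheta,\\
\nabla\cdot w=0,\qquad e=\nabla(\varrho+\vartheta).
\end{gathered}
\end{equation}

\begin{prop}\label{life}
Let $U_0$ be a dispersive flow and $U_1(0)\in\HH$. As $t\to\infty$, $U_1(t)$ converges in $L^\infty$ to some $Z_0\in\HH$ satisfying the constraints in \eqref{slow}. Let $Z$ be the smooth solution of \eqref{slow} with $Z(0)=Z_0$, and let $\tau_*\in(0,\infty]$ be its lifespan. Then $\tau_*=\infty$ in each of the following cases.

(a) $U_1(0)$ lies in a certain nonempty subset of $\HH$, which depends on $U_0$ and is open in the $H^1$ norm.

(b) $U_0$ and $U_1(0)$ are spherically symmetric.

(c) For suitable absolute constants $s_0$ and $\delta_*>0$,
\[
\|U_0(0)-U_*\|_{H^{s_0}}+\|(\rho_0(0)-1,\nabla u_0(0))\|_{W^{s_0,18/17}}+\|U_1(0)\|_{H^1}\le\delta_* .
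\]
Any irrotational isentropic state of this size, neutral or not, generates a dispersive flow.
\end{prop}

Let $I_\e=[0,\infty)$ if $\tau_*=\infty$. Otherwise fix any $\tau_0\in(0,\tau_*)$ and let $I_\e=[0,\tau_0/\e]$. The resummed expansion is $F^{(j)}=\mathcal F_j[U^{(j)}]$, where
\begin{equation}\label{scheme}
\bR_1(U^{(j)})=\sum_{n=2}^j\e^n\bD_n[U^{(j-1)}],\qquad U^{(j)}(0)=\sum_{n\le j}\e^nU_n(0),\qquad j\ge1 .
\end{equation}
Fix any $\theta_M>\sup\theta_0$ and put $\omega_M=e^{-|v|^2/2\theta_M}$. With $E[f]=\nabla\Delta^{-1}\int f\,dv$, define
\[
\|f\|_{(\e)}=\sum_{|\alpha|+|\beta|\le4}\|\omega_M^{-1/2}(\e\partial_x)^\alpha\partial_v^\beta f\|_{L^2}+\|E[f]\|_{L^2},\qquad
\|f\|_{\sup}=\|\omega_M^{-1/4}f\|_{L^\infty}+\|E[f]\|_{L^\infty}.
\]
Sobolev's inequality gives $\|f\|_{\sup}\le C\e^{-3/2}\|f\|_{(\e)}$ for $\e\le1$. Finally let $r_N(y)=e^{-y}-\sum_{n<N}(-y)^n/n!$. Our main result is the following.

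\begin{theorem}\label{main}
Let $U_0$ be a dispersive flow, let $U_n(0)\in\HH$ be arbitrary for $n\ge1$, and let $k\ge2$ and $N\ge1$. Assume
\[
\Big\|F^\e(0)-\sum_{n<k}\e^nF_n(0)\Big\|_{(\e)}\le C\e^k .
\]
For small $\e$, the solution of \eqref{vpb} exists on $I_\e$. There the error $R_N^\e=F^\e-\sum_{n<N}\e^nF_n$ satisfies
\begin{equation}\label{lead}
\|R_N^\e(t)-\mathsf M\,r_N(\e t\Gamma)V_0(t)\|_{(\e)}\le C(\e^N\lt^{N-1}+\e^k).
\end{equation}
The following also hold. All constants are independent of $\e$ and $t\in I_\e$.

(i) If $U_0\not\equiv U_*$, there is $t_N$ such that for $t\ge t_N$
\begin{equation}\label{two}
c\,\frac{(\e\lt)^N}{1+\e t}-C\e^k\le\|R^\e_N(t)\|_{(\e)}\le C\,\frac{(\e\lt)^N}{1+\e t}+C\e^k .
\end{equation}
The upper bound holds for all $t\in I_\e$. The terms $C\e^k$ can be omitted if $N\le k$.

(ii) If $N\le k-2$, then $\|R_N^\e(t)\|_{\sup}\le C\e^N\lt^{N-1}$.

(iii) For $1\le j\le k$, the solution of \eqref{scheme} exists on $I_\e$ and
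\[
\sup_{t\in I_\e}\|F^\e(t)-F^{(j)}(t)\|_{(\e)}\le C\e^j .
\]

(iv) If $k\ge3$ and $0<\tau<\tau_*$, then $\e^{-1}R_1^\e(\tau/\e)\to\mathsf MZ(\tau)$ in $\|\cdot\|_{\sup}$ as $\e\to0$. If moreover $\tau_*<\infty$, the bound in (ii) with $N=1$ does not hold on $[0,\tau_*/\e)$.
\end{theorem}

\begin{remark}
Let $N>k$ and $U_0\not\equiv U_*$. By \eqref{two}, the remainder $\e^{-k}R_N^\e$ is bounded on $[0,\e^{-m}]$, $m<1$, exactly when $m\le1-k/N$. For the truncation $N=2k$ of \cite{GJ} the sharp exponent is $1/2$, and longer truncations reach every $m<1$.
\end{remark}

\begin{remark}
If $U_0=U_*$ and $U_1(0)=(0,w,0,0)$ with $\nabla\cdot w=0$, then \eqref{slow} is the Navier-Stokes system with datum $w$. By (iv), replacing $I_\e$ by $[0,\infty)$ for all correctors would imply global regularity for that system.
\end{remark}

The theorem of \cite{GJ} has been extended to soft potentials \cite{LW}, to ions \cite{LW2,YZW} and to the relativistic Vlasov-Maxwell-Boltzmann system \cite{GX}. The longest interval in these works is $[0,\e^{-1/2}]$, and the flow is always small. An almost global Euler-Maxwell limit is obtained by an energy method in \cite{DYY}. System \eqref{slow} was derived from \eqref{vpb}, for perturbations of size $\e$, in \cite{GJL,LYZ}. Small non-neutral Euler-Poisson flows were first constructed in \cite{GMP}.

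Two differences from \cite{GJ} should be noted. First, we ask for four derivatives of the initial remainder instead of one, and we use a weaker Gaussian weight. Second, the proof of \cite[Lemma 2.2]{GJ} asserts that $U_1$ is bounded in $H^s$, although its source decays only in $W^{s,\infty}$. Lemma \ref{growth} confirms the pointwise growth $t^{n-1}$ stated there, but shows that $F_n$ grows like $t^n$ in $L^2$. In particular the $L^2$ distance from $F^\e$ to $F_0$ is of order $\e t$, not $\e$.

The proof builds the damped plasma wave directly from the given flow, using Shatah's normal form \cite{Sh}. Its Taylor expansion in $\e$ yields the secular terms of the Hilbert series. The rest of the fluid motion has size $\e$ and is controlled by viscosity. This splitting is due to Rousset and Sun \cite{RS}, for small solutions of the isentropic Navier-Stokes-Poisson system. Hierarchies of Navier-Stokes problems in place of the Burnett equations go back at least to \cite{Ca2}. For the kinetic remainder we use the decomposition of Liu, Yang and Yu \cite{LYY} and Kawashima's cross terms \cite{Ka}, with the weight $(M_U+\eta\omega_M)^{-1}$. This weight removes the usual cubic growth in $v$, however large the variation of the temperature. It is related to Caflisch's use of a second Maxwellian \cite{Ca} and to the modified scalar products of \cite{MZ}.

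Section 2 treats the coefficients $F_n$, and Section 3 the slow flow. The fluid and kinetic remainders are estimated in Sections 4 and 5. Theorem \ref{main} is proved in Section 6. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product.

\section{Coefficients of the Hilbert Expansion}

Fix a compact convex set $\mathcal K\subset\{\rho>0,\ 0<\theta<\theta_M\}$ whose interior contains the closure of the range of $U_0$. All states below take values in $\mathcal K$.

\subsection{The microscopic terms}

In the variable $\tv=(v-u)/\sqrt\theta$ we have $-M_U^{-1/2}L_UM_U^{1/2}=\rho\sqrt\theta(\nu-\mathsf K)$ with $\nu\asymp\langle\tv\rangle$. The operator $\nu-\mathsf K$ is coercive in $L^2(\nu\,d\tv)$ modulo its five-dimensional null space. Grad's estimate (see \cite{G10}) bounds the kernel of $\mathsf K$ by
\[
C\Big(|\tv-\tv'|+\frac1{|\tv-\tv'|}\Big)\exp\Big\{-c\,|\tv-\tv'|^2-c\,\frac{(|\tv|^2-|\tv'|^2)^2}{|\tv-\tv'|^2}\Big\}
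\]
with $c=\frac18$. For any $c>0$ the integral of this expression in $\tv'$ is $O(\langle\tv\rangle^{-1})$. Suppose that a weight $\varpi$ satisfies
\begin{equation}\label{weight}
|\log\varpi(\tv)-\log\varpi(\tv')|\le q\big||\tv|^2-|\tv'|^2\big|+C|\tv-\tv'|,\qquad q<\tfrac14 .
\end{equation}
By Young's inequality, the kernel of $\varpi^{-1}\mathsf K\varpi$ obeys the same bound with a smaller $c>0$. By Schur's test, its part outside $\{|\tv|,|\tv'|\le A\}$ has norm $O(A^{-1/2})$ on $L^2$. The remaining part is Hilbert-Schmidt. Hence $\varpi^{-1}\mathsf K\varpi$ is compact.

Let $\mathcal G$ be the class of smooth functions all of whose derivatives are $O(e^{-q|\tv|^2})$ for every $q<\frac12$.

\begin{lemma}\label{form}
$G_n[U]$ is a finite sum of terms $\phi(U)\,\varphi(\tv)\prod_j\partial_{t,x}^{\alpha_j}U$, with $\phi$ smooth, $\varphi\in\mathcal G$ and $1\le|\alpha_j|\le n$. Each term contains at least one $x$-derivative.
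\end{lemma}

\begin{proof}
The function $v\cdot\nabla M_U$ has this form. The operations $T$, $P_U^\perp$ and $Q$ preserve it, with $T$ adding one derivative. By \eqref{Gn} and scaling, it remains to show that $L_{U_*}^{-1}$ preserves the microscopic elements of $\mathcal G$.

By the compactness above, $L_{U_*}$ is Fredholm of index zero on $L^2(e^{2q|v|^2}dv)$ for $\frac14\le q<\frac12$. Its kernel has dimension five, so its range is the microscopic subspace. Translation invariance gives $L_{U_*}\partial_v\varphi=\partial_vL_{U_*}\varphi-2Q(\partial_vM_{U_*},\varphi)$. Difference quotients and induction therefore place all derivatives of $\varphi$ in all these spaces. Sobolev's inequality concludes.
\end{proof}

On a time interval, which may depend on $\e$, define
\[
\|f\|_{\mathcal X^s}=\|f\|_{L^\infty H^s}+\e^{1/2}\|\nabla f\|_{L^2H^{s-1}},\qquad
\|h\|_{\mathcal N^s}=\inf_{h=h_1+\nabla\cdot h_2}\big\{\|h_1\|_{L^1H^s}+\e^{-1/2}\|h_2\|_{L^2H^{s+1}}\big\}.
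\]
We write $f=\OX(\delta)$ if $\|\partial_t^jf\|_{\mathcal X^s}\le C_{j,s}\delta$ for all $j,s$. We write $h=\ON(\delta)$ if $h=\OX(\delta)$ and $\|h\|_{\mathcal N^s}\le C_s\delta$ for all $s$. Since $\|f\|_{W^{s,\infty}}\le C\|\nabla f\|_{H^{s+1}}$,
\begin{equation}\label{rules}
f,f'=\OX(1)\quad\Longrightarrow\quad ff'=\OX(1),\quad \e\nabla^2f=\ON(1),\quad \e f\nabla f'=\ON(1).
\end{equation}
By Lemma \ref{form}, the linear part of $\bD_n$ at $U_*$ contains two $x$-derivatives, and each nonlinear term contains at least one. So if $U,U'=U_*+\OX(1)$ and $U-U'=\OX(\delta)$, then
\begin{equation}\label{lip}
\e\bD_n[U]=\ON(1),\qquad \e(\bD_n[U]-\bD_n[U'])=\ON(\delta),\qquad \|\mathcal F_J[U]-\mathcal F_J[U']\|_{(1)}\le C\delta .
\end{equation}

\subsection{The Euler-Poisson flow}

For $Y=(\varrho,w,\vartheta,e)\in\HH$ and $d_t=\partial_t+u\cdot\nabla$, put
\[
\mathbf H_UY=\Big(d_t\varrho+\rho\nabla\cdot w,\ \ d_tw+\tfrac\theta\rho\nabla\varrho+\nabla\vartheta-e,\ \ d_t\vartheta+\tfrac23\theta\nabla\cdot w,\ \ \partial_te+\GG(\rho w+\varrho u)\Big).
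\]
With $S_U=\mathrm{diag}(\theta/\rho,\ \rho,\ 3\rho/2\theta,\ 1)$, integration by parts gives
\begin{equation}\label{energy}
\Big|\frac12\frac d{dt}\langle S_UY,Y\rangle-\langle S_U\mathbf H_UY,Y\rangle\Big|\le C\int(|\nabla U|+|\partial_t\rho|+|\partial_t\theta|)|Y|^2dx .
\end{equation}
Indeed, the two terms $\rho w\cdot e$ cancel, and $\varrho e=\nabla\cdot(e\otimes e)-\frac12\nabla|e|^2$.

Apply \eqref{energy} to $\partial^\alpha(U_0-U_*)$. By Moser's inequalities, the logarithmic derivative of the $H^s$ energy is $O(\|\nabla U_0\|_{L^\infty})$. Thus $V_0$ is bounded in every $H^s$, and $\|V_0(t)\|\ge c\|V_0(0)\|$. Fix
\[
\tfrac54<b<\min(b_0,\tfrac32),\qquad a=\tfrac35b,\qquad p=a+b-1,\qquad\text{so that}\quad 1<p<b<2a .
\]
By interpolation, and since $\|f\|_{L^\infty}\le C\|f\|^{2/5}\|\nabla f\|_{L^\infty}^{3/5}$, there is a finite $r$ such that for all $s$
\begin{equation}\label{decay}
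\|\nabla V_0\|_{W^{s,r}}\le C_s\lt^{-b},\qquad \|V_0\|_{W^{s,\infty}}\le C_s\lt^{-a}.
\end{equation}
By \eqref{energy} and \eqref{decay}, the propagator of the linearized operator $\bR_0'(U_0)$ is bounded on each $H^s$, uniformly forward and backward in time.

At equilibrium $\bR_0'(U_*)=\partial_t-\cA$, where
\[
\cA Y=(-\nabla\cdot w,\ e-\nabla\varrho-\nabla\vartheta,\ -\tfrac23\nabla\cdot w,\ -\GG w)
\]
is skew-adjoint for the norm $\|Y\|_*^2=\langle S_{U_*}Y,Y\rangle$. It maps $\HH$ into the acoustic space $\mathbb A=\{Y\in\HH:w=\GG w,\ \vartheta=\frac23\varrho\}$, on which $\cA^2=-\Lambda^2$. Its spectral projections, for the eigenvalues $0$ and $\pm i\Lambda$, are
\[
\Pi_0=1+\Lambda^{-2}\cA^2,\qquad \Pi_{\pm1}=\tfrac12(-\Lambda^{-2}\cA^2\mp i\Lambda^{-1}\cA).
\]
We shall use the standard Klein-Gordon estimates \cite{MSW,KT}, for $2\le r\le\infty$:
\begin{equation}\label{KG}
\|e^{\pm it\Lambda}f\|_{L^r}\le C\lt^{-3(\frac12-\frac1r)}\|f\|_{W^{4,r'}},\qquad \|e^{\pm it\Lambda}f\|_{L^2_tL^6_x}\le C\|f\|_{H^3}.
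\end{equation}

For $V=(\varrho,w,\frac23\varrho,e)\in\mathbb A$ let $\Theta(V)=(1+\varrho,w,(1+\varrho)^{2/3},e)$, so that $U_0=\Theta(V_0)$. Then
\begin{equation}\label{chart}
\bR_0(\Theta(V))=\Theta'(V)\{\partial_tV-\cA V-\bN(V)\}.
\end{equation}
Here $\bN(V)\in\mathbb A$ has velocity component $-\nabla\{\frac12|w|^2+\frac52(1+\varrho)^{2/3}-\frac53\varrho\}$ and field component $-\GG(\varrho w)$. Write $\bN(V)=\bN_2(V,V)+\bN_3(V)$, with $\bN_2$ symmetric bilinear and $\bN_3=\nabla O(\varrho^3)$.

\begin{lemma}\label{normal}
There is a symmetric bilinear map $B:\mathbb A\times\mathbb A\to\mathbb A$ with
\[
B(\cA V,V')+B(V,\cA V')-\cA B(V,V')=\bN_2(V,V').
\]
For a fixed $s_1$, all $1<r<\infty$ and $\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$, both $B$ and $\bN_2$ satisfy
\begin{equation}\label{bil}
\|B(V,V')\|_{W^{s,r}}\le C\|V\|_{W^{s+s_1,r_1}}\|\nabla V'\|_{W^{s+s_1,r_2}}+C\|\nabla V\|_{W^{s+s_1,r_3}}\|V'\|_{W^{s+s_1,r_4}}.
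\end{equation}
\end{lemma}

\begin{proof}
For $\bN_2$, \eqref{bil} follows from $\varrho=\nabla\cdot e$. To define $B$, divide the symbol of $\Pi_l\bN_2(\Pi_{l_1}V,\Pi_{l_2}V')$ by $i\psi$, where
\[
\psi=l_1\Lambda(\xi_1)+l_2\Lambda(\xi_2)-l\Lambda(\xi_1+\xi_2),
\]
and sum over $l,l_1,l_2=\pm1$. We have $(\Lambda(\xi_1)+\Lambda(\xi_2))^2-\Lambda(\xi_1+\xi_2)^2\ge1$. Permuting the three frequencies gives $|\psi|\ge c(1+|\xi_1|+|\xi_2|)^{-1}$ for all signs.

The derivatives of $\psi$ are bounded. Hence $\Lambda(\xi_1)^{-8}\Lambda(\xi_2)^{-8}/\psi\in H^4(\mathbb R^6)$, and this symbol has an integrable kernel. On $\mathbb A$ the operator $\cA$ is differential, so $\Pi_{\pm1}=\frac12(1\mp i\Lambda^{-1}\cA)$ lose at most one derivative in any $L^{r_j}$, including $L^\infty$. The inequalities of Minkowski and H\"older give \eqref{bil}.
\end{proof}

\subsection{The damped wave}

We first treat $t$, $\tau$ and $\e$ as independent variables, with $0\le\e\le\e_0$ and $0\le\tau\le\e_0t$. Say that $f\in\cO(\ell)$ if all its derivatives in $(t,\tau,\e)$ are $O(\lt^{-\ell})$ in every $H^s$. Define $\cO_\infty(\ell)$ in the same way with $W^{s,\infty}$.

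A \emph{multiplier} is an element of the algebra generated by constant matrices, derivatives, Riesz transforms and $\Lambda^{-1}$. By Mikhlin's theorem, $(\tau\Delta)^je^{-\tau\Gamma}$ is bounded on $L^r$, $1<r<\infty$, uniformly in $\tau\ge0$. Put $z=e^{-\tau\Gamma}V_0(t)$. By \eqref{decay} and the equation $\partial_tV_0=\cA V_0+\bN(V_0)$, for every multiplier $\mathfrak m$ and $j\ge0$,
\begin{equation}\label{z}
\bN(V_0)\in\cO(b),\qquad \mathfrak m(\tau\Delta)^jz\in\cO(0)\cap\cO_\infty(a),\qquad \nabla\mathfrak m(\tau\Delta)^jz\in\cO_\infty(b).
\end{equation}
Define
\[
V=z+B(z,z)-e^{-\tau\Gamma}B(V_0,V_0).
\]
Then $V=V_0$ at $\tau=0$, $V-z\in\cO(b)$ and $\partial_\tau V\in\cO_\infty(b)$. In particular $\|V-V_0\|_{L^\infty}\le C\e_0$. By Lemma \ref{normal}, the function $f_0=(\partial_t-\cA)V-\bN(V)$ equals
\[
e^{-\tau\Gamma}\{\bN_3(V_0)-2B(\bN(V_0),V_0)\}+2B(e^{-\tau\Gamma}\bN(V_0),z)+\bN_2(z,z)-\bN(V).
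\]
By \eqref{bil} and \eqref{z}, $f_0\in\cO(a+b)$. It vanishes at $\tau=0$, so
\begin{equation}\label{f0}
f_0\in\tau\,\cO(p+1).
\end{equation}

Next we diagonalize the linear transport terms to second order. For a multiplier $\mathfrak m$ on $\HH$ set
\[
\mathfrak m^\flat=\sum_{l=\pm1}\Pi_l\mathfrak m\Pi_l,\qquad \mathfrak m^\sharp=\sum_{l=\pm1}\ \sum_{j\in\{0,\pm1\},\,j\ne l}\frac{\Pi_j\mathfrak m\Pi_l}{i(l-j)\Lambda}.
\]
Then $\mathfrak m^\sharp\cA-\cA\mathfrak m^\sharp=\mathfrak m-\mathfrak m^\flat$ on $\mathbb A$.

Let $\cB_1$ be the linear part of $\bD_1$ at $U_*$. At frequency $\xi$, the range of $\Pi_{\pm1}$ is spanned by $(i|\xi|,\mp i\Lambda\xi/|\xi|,\frac23i|\xi|,\xi/|\xi|)$. This vector has squared length $2\Lambda^2$, and the quadratic form of $-\cB_1$ on it is $\frac43\mu|\xi|^2\Lambda^2+\frac49\kappa|\xi|^4$. Hence $\cB_1^\flat=-\Gamma$ on $\mathbb A$.

Fix $J\in\{1,2\}$. If $J=1$ put $\cB_2=0$. If $J=2$, let $\cB_2$ be the linear part of $\bD_2$, with $\partial_t^jY$ replaced by $\cA^jY$. Set
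\[
K_1=\cB_1^\sharp,\qquad \mathfrak m_2=\cB_2+\cB_1K_1+K_1\Gamma,\qquad K_2=\mathfrak m_2^\sharp,\qquad\lambda=\mathfrak m_2^\flat,\qquad K=1+\e K_1+\e^2K_2 .
\]
Each of $\Gamma,\cB_j,K_j,\lambda$ is $\Delta$ times a multiplier. Comparing powers of $\e$, we find on $\mathbb A$
\begin{equation}\label{diag}
K(\cA-\e\Gamma+\e^2\lambda)-(\cA+\e\cB_1+\e^2\cB_2)K=\e^3\Delta\mathfrak m_\e ,
\end{equation}
where the multiplier $\mathfrak m_\e$ is polynomial in $\e$. The damped wave is
\begin{equation}\label{Ua}
U^a=U^a_J=\Theta(V)+Ky-z,\qquad y=(1+\e\tau\lambda)z\in\mathbb A,\qquad\text{evaluated at }\tau=\e t .
\end{equation}
From now on $\tau=\e t$, and $\partial_t$ is the total derivative. The classes $\cO(\ell)$ and $\cO_\infty(\ell)$ refer to functions before this substitution.

\begin{lemma}\label{wave}
We have $U^a-U_*\in\cO(0)\cap\cO_\infty(a)$, and
\begin{gather}
\nabla U^a,\ \ \theta^a-1,\ \ \partial_tE^a+u^a\in\cO_\infty(b),\qquad U^a-U_0\in\e\,\cO_\infty(b-1),\label{w1}\\
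\bR_J(U^a)\in\e\,\cO(p)+\e^3\cO(0),\label{w2}\\
M_{U^a}-F_0-\mathsf M(z-V_0)\in\e\,\cO(0)\quad\text{in the norm }\|\cdot\|_{(1)}.\label{w3}
\end{gather}
On $[0,\infty)$, $\ U^a-U_*=\OX(1)$, $\ U^a_1-U^a_2=\OX(\e)$ and $\bR_J(U^a)=\ON(\e)$.
\end{lemma}

\begin{proof}
By \eqref{z}, $U^a-U_*-Ky\in\cO(b)$, and both $Ky-y$ and $(\partial_t-\cA)y$ lie in $\cO_\infty(b)$. Since $y\in\mathbb A$, this gives the opening claim and the first part of \eqref{w1}. The second part follows from $\Theta(V)-U_0\in\tau\cO_\infty(b)$ and $Ky-z\in\e(\cO(0)\cap\cO_\infty(a))$, as $a>b-1$.

The function $M_{\Theta(V)}-F_0-\mathsf M(z-V_0)$ vanishes at $\tau=0$. Its $\tau$-derivative is
\[
(M'_{\Theta(V)}\Theta'(V)-\mathsf M)\partial_\tau V+\mathsf M\partial_\tau(V-z)\in\cO(b),
\]
and its field is the field component of $V-z$. This proves \eqref{w3}.

Let $\equiv$ denote equality modulo $\e\cO(p)$. By \eqref{chart} and \eqref{f0}, $\bR_0(\Theta(V))\equiv-\e\Gamma z$. Every nonlinear term of $\bR_0$, $\bD_1$ and $\bD_2$ has a factor with an $x$-derivative, and that factor lies in $\cO_\infty(b)$. Such a term is therefore $\equiv0$ whenever it carries a factor $\e$. Moreover
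\[
\partial_ty=(\cA-\e\Gamma+\e^2\lambda)y-\e^3\tau\lambda^2z+(1+\e\tau\lambda)e^{-\tau\Gamma}\bN(V_0).
\]
It follows that
\[
\bR_0(U^a)\equiv-\e\Gamma z+(\partial_t-\cA)(Ky-z)\equiv\{K(\cA-\e\Gamma+\e^2\lambda)-\cA K\}y-\e^3\tau K\lambda^2z .
\]
Likewise $\e\bD_1[U^a]\equiv\e\cB_1Ky$. For $J=2$, $\e^2\bD_2[U^a]\equiv\e^2\cB_2Ky$ up to terms $\e^3\Delta\mathfrak m_\e(\tau\Delta)^jz$. By \eqref{diag}, $\bR_J(U^a)$ is congruent to a finite sum of terms of this last type. This proves \eqref{w2}.

Finally, $\tilde z=e^{-\e t\Gamma/2}V_0$ satisfies $(\partial_t-\cA+\frac\e2\Gamma)\tilde z=e^{-\e t\Gamma/2}\bN(V_0)$. The right side is bounded in $L^1H^s$, so the energy estimate gives $\tilde z=\OX(1)$. Hence $\mathfrak m(\tau\Delta)^jz=\mathfrak m(\tau\Delta)^je^{-\tau\Gamma/2}\tilde z=\OX(1)$. With \eqref{rules}, this gives the last three claims.
\end{proof}

\subsection{Growth in time}

Take $U^a=U^a_2$ and put
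\[
Y_n=U_n-\frac1{n!}\partial_\e^nU^a\big|_{\e=0},\qquad U^{[N]}=U^a+\sum_{n=1}^N\e^nY_n ,
\]
where $\partial_\e$ is taken at fixed $t$. The choice $U_1^a$ would give the same $Y_1$.

\begin{lemma}\label{growth}
For $n\ge1$ and all $j,s$, $\|\partial_t^jY_n\|_{H^s}\le C\lt^{n-1}$ and
\begin{equation}\label{Fn}
\Big\|F_n-\frac{(-t)^n}{n!}\mathsf M\Gamma^nV_0\Big\|_{(1)}\le C\lt^{n-1}.
\end{equation}
Also $\|\bR_0'(U_0)Y_1\|_{H^s}\le C\lt^{-p}$. If $J\ge\max(N,2)$, $\e$ is small and $\e\lt\le1$, then
\begin{gather}
\|\partial_t^j\bR_J(U^{[N]})\|_{H^s}\le C\e^{N+1}\lt^{N-1},\label{resN}\\
\Big\|\mathcal F_J[U^{[N]}]-\sum_{n<N}\e^nF_n-\mathsf Mr_N(\e t\Gamma)V_0\Big\|_{(1)}\le C\e^N\lt^{N-1}.\label{taylor}
\end{gather}
\end{lemma}

\begin{proof}
Say that $f(t,\e)\in\cS(\ell)$ if $\|\partial_\e^i\partial_t^jf\|_{H^s}\le C\lt^{i-\ell}$ for all $i,j,s$, when $\e$ is small and $\e\lt\le1$. Define $\cS_\infty(\ell)$ with $W^{s,\infty}$. Then
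\[
\cO(\ell)\subset\cS(\ell),\qquad\e\cS(\ell)\subset\cS(\ell+1),\qquad\cS_\infty(\ell)\,\cS(\ell')\subset\cS(\ell+\ell').
\]
By Lemma \ref{wave}, $U^a-U_0\in\cS_\infty(1)$ and $\bR_J(U^a)\in\cS(2)$.

We prove by induction on $n\le J$ that $Y_n$ obeys the stated bound and that $\bR_J(U^{[n]})\in\cS(2)$. Since $U^{[n]}$ agrees with the formal solution through order $n$, $\bR_J(U^{[n]})=O(\e^{n+1})$ at fixed $t$. Therefore
\[
\bR_0'(U_0)Y_n=-\frac1{n!}\partial_\e^n\bR_J(U^{[n-1]})\big|_{\e=0}.
\]
The right side is $O(\lt^{-p})$ for $n=1$, by \eqref{w2}. It is $O(\lt^{n-2})$ for $n\ge2$, by induction. The propagator is bounded, so $Y_n=O(\lt^{n-1})$. The equation gives the same bound for time derivatives.

Thus $\e^nY_n\in\cS(1)$ and $\e^n\bR_0'(U_0)Y_n\in\cS(2)$. The rest of $\bR_J(U^{[n]})-\bR_J(U^{[n-1]})$ is
\[
\int_0^1\{\bR_0'(U^{[n-1]}+s\e^nY_n)-\bR_0'(U_0)\}\e^nY_n\,ds-\sum_{i=1}^J\e^i(\bD_i[U^{[n]}]-\bD_i[U^{[n-1]}]).
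\]
The coefficients in braces lie in $\cS_\infty(1)$, and the differences of the $\bD_i$ lie in $\cS(1)$. So this expression lies in $\cS(2)$, which closes the induction. Taylor's formula in $\e$ gives \eqref{resN}.

By \eqref{w3}, $\mathcal F_J[U^{[N]}]-F_0-\mathsf M(e^{-\e t\Gamma}-1)V_0$ lies in $\cS(1)$ for the norm $\|\cdot\|_{(1)}$. Its Taylor coefficients of orders $1,\dots,N$ are the functions in \eqref{Fn}. This proves \eqref{Fn}, and Taylor's formula proves \eqref{taylor}.
\end{proof}

\section{The Slow Flow}

Without neutrality, $\|u_0\|_{L^\infty}$ need not be integrable in time. We remove the transport by $u_0$ by using $-E_0$ as an approximate displacement. For a vector field $X$ put
\[
\cT_XY=(\nabla\cdot(\varrho X),\ X\cdot\nabla w,\ X\cdot\nabla\vartheta,\ \GG(\varrho X))\in\HH .
\]
We claim that
\begin{equation}\label{T}
\|\cT_XY\|_{H^s}\le C\|X\|_{W^{s+1,\infty}}\|\nabla Y\|_{H^{s+1}},\qquad \|[\cA,\cT_X]Y\|_{H^s}\le C\|\nabla X\|_{W^{s+2,\infty}}\|Y\|_{H^{s+2}}.
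\end{equation}
The first bound is clear. For the second, let $\approx$ denote equality up to terms containing $\nabla X$. We have $\nabla\times(X\times f)\approx X\nabla\cdot f-X\cdot\nabla f$ and $\nabla(X\cdot\GG f)\approx X\cdot\nabla\GG f$. Hence
\[
\GG(X\cdot\nabla f)\approx\GG(X\nabla\cdot f)\approx X\cdot\nabla\GG f .
\]
So $\cT_X\approx X\cdot\nabla$ on $\HH$, and $X\cdot\nabla$ commutes with $\cA$ up to such terms. This proves \eqref{T}.

In every $H^s$ we have $(\partial_t-\cA)Y_1=-\cT_{u_0}Y_1+O(\lt^{-p})$ and $\partial_tE_0=-u_0+O(\lt^{-b})$. By \eqref{T} and $2a>p$, it follows that $(\partial_t-\cA)(Y_1-\cT_{E_0}Y_1)=O(\lt^{-p})$. Hence there is $Y_\infty\in\HH$ with
\begin{equation}\label{scatter}
\|Y_1(t)-e^{t\cA}Y_\infty\|_{H^s}\to0\quad\text{as }t\to\infty,\text{ for every }s.
\end{equation}
We set $Z_0=\Pi_0Y_\infty$.

The quadratic part of $-\bR_0$ at $U_*$ is
\[
\mathcal C(Y)=-\big(\nabla\cdot(\varrho w),\ w\cdot\nabla w+(\vartheta-\varrho)\nabla\varrho,\ w\cdot\nabla\vartheta+\tfrac23\vartheta\nabla\cdot w,\ \GG(\varrho w)\big).
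\]
The kernel of $\Pi_0$ is $\mathbb A$, so \eqref{slow} is equivalent to
\begin{equation}\label{slow2}
\cA Z=0,\qquad \partial_\tau Z=\Pi_0(\cB_1Z+\mathcal C(Z)).
\end{equation}
This is a semilinear parabolic system, locally well posed in $H^\infty$. The next lemma is Leray's classical argument.

\begin{lemma}\label{leray}
If $\|Z_0\|_{H^1}$ is small, then $\tau_*=\infty$. If $\tau_*<\infty$, then $\|Z(\tau)\|_{L^\infty}$ is unbounded. In all cases $Z(\e t)=\OX(1)$ on $I_\e$.
\end{lemma}

\begin{proof}
On $\ker\cA$ we have $e=\nabla(1-\Delta)^{-1}\vartheta$, so $-\langle S_{U_*}\cB_1Z,Z\rangle\ge c\|\nabla Z\|^2$. Also
\[
\langle S_{U_*}\mathcal C(Z),Z\rangle=-\int w\cdot\nabla(\varrho\vartheta)\,dx=0 .
\]
With the Gagliardo-Nirenberg inequalities we obtain, for $j\ge1$,
\[
\frac d{d\tau}\|Z\|_*^2+c\|\nabla Z\|^2\le0,\qquad \frac d{d\tau}\|\nabla^jZ\|_*^2+c\|\nabla^{j+1}Z\|^2\le C_j\|Z\|_{L^\infty}^2\|\nabla^jZ\|^2 .
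\]
This gives the blow-up criterion. For $j=1$ the right side is at most $C\|Z\|\|\nabla Z\|\|\nabla^2Z\|^2$. So once $\|Z\|\|\nabla Z\|$ is small it stays small, and from then on $\int\|Z\|_{L^\infty}^2d\tau<\infty$. If $\tau_*=\infty$, such a time exists by the first inequality. Then $Z\in L^\infty_\tau H^s$ and $\nabla Z\in L^2_\tau H^s$ for all $s$. If $\tau_*<\infty$, the same holds on $[0,\tau_0]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{life}]
By \eqref{w1}, $U_1-Y_1\to0$ in $L^\infty$. By \eqref{KG} and density, $e^{t\cA}(1-\Pi_0)Y_\infty\to0$ in $W^{1,6}\subset L^\infty$. So \eqref{scatter} gives $U_1\to Z_0$.

(a) The propagator of $\bR_0'(U_0)$ is bounded, so $U_1(0)\mapsto Y_\infty$ is Lipschitz in $H^1$. The source of $Y_1$ is integrable and independent of $U_1(0)$. Solving backward from $t=\infty$ produces a datum with $Y_\infty=0$. Lemma \ref{leray} applies near this datum.

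(b) Here $Z$ is spherically symmetric, so its divergence-free velocity vanishes. Then \eqref{slow} is linear.

(c) We follow the method of \cite{G98,GMP}. For the local solution let
\[
\mathcal M=\sup_t\big\{\|V_0\|_{H^{s_0}}+\lt^{4/3}\|\nabla V_0\|_{W^{1,18}}\big\},
\]
and suppose $\mathcal M$ is small. The energy estimate gives $\|V_0\|_{H^{s_0}}\le C\delta_*$. By Lemma \ref{normal},
\[
(\partial_t-\cA)(V_0-B(V_0,V_0))=\bN_3(V_0)-2B(\bN(V_0),V_0).
\]
For a fixed $s$, the $W^{6,18/17}$ norm of the right side is at most $C\|V_0\|_{H^s}\|V_0\|_{W^{s,18/7}}\|\nabla V_0\|_{W^{s,18}}$. Also $\|B(V_0,V_0)\|_{W^{2,18}}\le C\|V_0\|_{W^{s,\infty}}\|\nabla V_0\|_{W^{s,18}}$.

By interpolation, $\|V_0\|_{W^{s,18/7}}$ and $\|V_0\|_{W^{s,\infty}}$ decay at a fixed positive rate, while the decay rate of $\|\nabla V_0\|_{W^{s,18}}$ tends to $4/3$ as $s_0\to\infty$. For large $s_0$, both bounds are therefore at most $C\mathcal M^2\lt^{-4/3}$. The initial gradient is $O(\delta_*)$ in $W^{s_0-1,18/17}$, because $\nabla E_0=\nabla^2\Delta^{-1}(\rho_0-1)$. Duhamel's formula and \eqref{KG} give $\mathcal M\le C\delta_*+C\mathcal M^2$. So the flow is global, and dispersive with $b_0=4/3$.

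The $H^1$ bound for $Y_1$ uses only finitely many derivatives of $V_0$, and each term of its source contains $V_0$. Enlarging $s_0$ if needed, we get $\|Z_0\|_{H^1}\le C\sup_t\|Y_1\|_{H^1}\le C\delta_*$. Now apply Lemma \ref{leray}.
\end{proof}

We next add the slow flow to the damped wave. For $J=1,2$ put
\[
\tilde y=e^{t(\cA-\e\Gamma)}(1-\Pi_0)Y_\infty,\qquad W'=K_1\tilde y+\Lambda^{-2}\cA(\cB_1Z+\mathcal C(Z)),\qquad W=Z+\tilde y+\e W',
\]
\[
U^b=U_J^b=U^a_J+\e(1+\cT_{E^a})W,
\]
where $Z$ is evaluated at $\e t$. On $I_\e$, all of $Z,\partial_\tau Z,\tilde y,W'$ are $\OX(1)$. So $U^b=U^a+\OX(\e)$.

\begin{lemma}\label{Ub}
On $I_\e$ we have $\bR_J(U^b)=\ON(\e)$, and
\begin{equation}\label{tail}
\lim_{t_0\to\infty}\limsup_{\e\to0}\frac1\e\Big\{\|\bR_J(U^b)\|_{\mathcal N^4(I_\e\cap[t_0,\infty))}+\|(U^b-U_0-\e U_1)(t_0)\|_{H^4}\Big\}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if, for every $s$, it is the sum of a term that is $O(\e\lt^{-p})$ in $H^s$ and a term that is $O(\e^{3/2})$ in $\mathcal N^s$. We show that $\bR_J(U^b)$ is negligible. The proof of Lemma \ref{wave} shows this for $\bR_J(U^a)$. By \eqref{lip}, it remains to treat $\bR_1(U^b)-\bR_1(U^a)$.

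The undifferentiated velocity enters the nonlinear terms of $\bR_1$ only through $\cT_u$, and $E$ enters linearly. By \eqref{w1} and \eqref{T},
\[
\bR_1(U^b)-\bR_1(U^a)=\bR_1(U_*+\e W)+\e\cT_{u^a}W+\e(\partial_t-\cA)\cT_{E^a}W
\]
up to an error bounded in $H^s$ by $C\e\lt^{-b}+C\e\lt^{-2a}+C\e^2\lt^{-a}\|\nabla W\|_{H^{s+3}}$. The last term is $O(\e^{3/2})$ in $L^1_t$ because $a>\frac12$. Next,
\[
\cT_{u^a}W+(\partial_t-\cA)\cT_{E^a}W=\cT_{u^a+\partial_tE^a}W-[\cA,\cT_{E^a}]W+\cT_{E^a}(\partial_t-\cA)W .
\]
Since $(\partial_t-\cA)W=\OX(\e)$, $\e$ times this expression is negligible for the same reasons.

Use \eqref{slow2}, together with $-\Lambda^{-2}\cA^2=1-\Pi_0$ and the identity $K_1\cA-\cA K_1=\cB_1+\Gamma$ on $\mathbb A$. They give
\[
(\partial_t-\cA-\e\cB_1)W=\e\,\mathcal C(Z)+\e^2\big\{\Lambda^{-2}\cA\,\partial_\tau(\cB_1Z+\mathcal C(Z))-K_1\Gamma\tilde y-\cB_1W'\big\}.
\]
Hence, by \eqref{rules},
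\[
\bR_1(U_*+\e W)=-\e^2\{\mathcal C(Z+\tilde y)-\mathcal C(Z)\}+\ON(\e^2).
\]
Up to the projection $\GG$, the braces consist of terms $\tilde y\nabla f$ and $\nabla(\tilde yf)$ with $f=\OX(1)$. By the second estimate in \eqref{KG}, $\tilde y$ is bounded in $L^2_tW^{s,\infty}$. So these terms contribute $O(\e^{3/2})$ in $\mathcal N^s$.

Thus $\bR_J(U^b)$ is negligible. It is also $\OX(\e)$, since $U^b-U^a$ and $\bR_J(U^a)$ are. Finally, at fixed $t_0$,
\[
\e^{-1}(U^b-U_0-\e U_1)(t_0)\longrightarrow(1+\cT_{E_0(t_0)})e^{t_0\cA}Y_\infty-Y_1(t_0)\quad\text{as }\e\to0 .
\]
This tends to zero as $t_0\to\infty$, by \eqref{T} and \eqref{scatter}.
\end{proof}

\section{$H^s$ Estimates for the Fluid Remainder}

Call a family of states $\bar U$ \emph{admissible} on an interval $I$ if $\bar U=U^a+\OX(\e)$ and $\bR_1(\bar U)=\ON(1)$ there. By Lemma \ref{wave} and \eqref{lip}, $\|\bar U-U_0\|_{L^\infty}\le C\e$ and $\bR_0(\bar U)=\ON(1)$. Moreover, for each $s$ we can write $(\nabla\bar U,\bR_0(\bar U))=\chi_1+\chi_2$ so that
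\begin{equation}\label{gamma}
\gamma_s=\|\chi_1\|_{W^{s,\infty}}+\e^{-1}\|\chi_2\|_{H^{s+2}}^2+\e\|\nabla\bar U\|_{H^{s+3}}^2\quad\text{satisfies}\quad\int_I\gamma_s\,dt\le C_s .
\end{equation}

\begin{prop}\label{fluid}
Let $\bar U$ be admissible on $I$. There is $\delta_0>0$ such that the following holds for small $\e$, on any subinterval $I'\subset I$ with left endpoint $t_0$. Let $Y^0$ and $h$ be smooth and $\HH$-valued, with $\|Y^0\|_{H^4}+\|h\|_{\mathcal N^4}\le\delta_0\e$. Then the problem
\[
\bR_1(U)=\bR_1(\bar U)+h,\qquad U(t_0)=\bar U(t_0)+Y^0
\]
has a unique smooth solution on $I'$, and
\begin{equation}\label{fl}
\|U-\bar U\|_{\mathcal X^s}\le C_s(\|Y^0\|_{H^s}+\|h\|_{\mathcal N^s}),\qquad s\ge4 .
\end{equation}
If $Y^0=O(\delta)$ in every $H^s$ and $h=\ON(\delta)$, with $\delta\le1$, then $U-\bar U=\OX(\delta)$. The constants do not depend on $I'$.
\end{prop}

\begin{proof}
Up to terms of order zero, the system is symmetric hyperbolic-parabolic, so it has a unique local solution \cite{Ka}. Put $Y=U-\bar U=(\varrho,w,\vartheta,e)$. By continuity, it suffices to prove \eqref{fl} under the assumption $\|Y\|_{\mathcal X^4}\le\e$, and then to take $C_4\delta_0\le\frac12$.

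Choose splittings $h=h_1+\nabla\cdot h_2=h_1'+\nabla\cdot h_2'$ which are nearly optimal for $\mathcal N^s$ and $\mathcal N^4$ respectively. Set
\begin{gather*}
\gamma=\gamma_s+\e^{-1}\|\nabla Y\|_{H^3}^2+\|h_1'\|_{H^4}+\e^{-1}\|h_2'\|_{H^5}^2,\qquad
\cD=\e\|\nabla Y\|_{H^{s-1}}^2+\e\|\nabla(w,\vartheta)\|_{H^s}^2,\\
\Err=\gamma\|Y\|_{H^s}^2+\{(\gamma\cD)^{1/2}+\|h_1\|_{H^s}\}\|Y\|_{H^s}+\e^{-1/2}\|h_2\|_{H^{s+1}}\cD^{1/2}.
\end{gather*}
Then $\int\gamma\,dt\le C_s$. For $|\alpha|\le s$,
\begin{equation}\label{Ya}
\mathbf H_U\partial^\alpha Y=\e\Big(0,\ \tfrac{\mu(\theta)}\rho\nabla\cdot\sigma(\partial^\alpha w),\ \tfrac{2\kappa(\theta)}{3\rho}\Delta\partial^\alpha\vartheta,\ 0\Big)+c_\alpha+\e c_\alpha'+\partial^\alpha h,
\end{equation}
where $c_\alpha$ comes from $\bR_0$ and $c'_\alpha$ from $\bD_1$. Write each coefficient as $\phi(\bar U)+\{\phi(U)-\phi(\bar U)\}$. Moser's inequalities, with $\|Y\|_{L^6}+\|Y\|_{W^{2,\infty}}\le C\|\nabla Y\|_{H^3}$, give
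\begin{align*}
\|c_\alpha\|&\le C(\|\nabla\bar U\|_{W^{s,\infty}}+\|\nabla Y\|_{H^3})\|Y\|_{H^s}\le C\{\gamma+(\e\gamma)^{1/2}\}\|Y\|_{H^s},\\
\e\|c_\alpha'\|&\le C(\|\nabla\bar U\|_{H^{s+3}}+\|\nabla Y\|_{H^3})(\e\cD)^{1/2}\le C(\gamma\cD)^{1/2}.
\end{align*}
For $\alpha=0$ we use instead $|\langle S_Uc_0,Y\rangle|\le C\int(|\nabla\bar U|+|\nabla Y|)|Y|^2dx$.

We have $\bR_0(U)=\bR_0(\bar U)+\e(\bD_1[U]-\bD_1[\bar U])+h$. Hence
\[
|\nabla\bar U|+|\nabla Y|+|\partial_t\rho|+|\partial_t\theta|\le C\gamma+f,\qquad \|f\|_{L^3\cap L^\infty}\le C(\e\gamma)^{1/2}.
\]
We claim $\int f|\partial^\alpha Y|^2dx\le C\Err$. For $\alpha\ne0$ this follows from $\|\partial^\alpha Y\|\le(\cD/\e)^{1/2}$. For $\alpha=0$ we bound the integral by $\|f\|_{L^3}\|Y\|_{L^6}\|Y\|$. The forcing term is also at most $C\Err$; for $\alpha=0$, integrate by parts and use $\|\nabla(S_UY)\|\le C\|\nabla Y\|$.

Now apply \eqref{energy} and integrate the viscous terms by parts. Derivatives of $\mu(\theta)$ and $\kappa(\theta)$ produce terms bounded like $\e c_\alpha'$. We obtain
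\begin{equation}\label{e1}
\frac d{dt}\sum_{|\alpha|\le s}\langle S_U\partial^\alpha Y,\partial^\alpha Y\rangle+c\e\|\nabla(w,\vartheta)\|_{H^s}^2\le C\Err .
\end{equation}
Next, $\langle\partial^\alpha e,\nabla\partial^\alpha\varrho\rangle=-\|\nabla\partial^\alpha e\|^2$. So the first two components of \eqref{Ya} give
\begin{equation}\label{e2}
\frac d{dt}\,\e\sum_{|\alpha|<s}\langle\partial^\alpha w,\nabla\partial^\alpha\varrho\rangle+c\e\|\nabla(\varrho,e)\|_{H^{s-1}}^2\le C\e\|\nabla(w,\vartheta)\|_{H^s}^2+C\Err .
\end{equation}
Adding a small multiple of \eqref{e2} to \eqref{e1} yields $\frac d{dt}\cE+c\cD\le C\Err$, with $\cE\asymp\|Y\|_{H^s}^2$. The inequalities of Young and Gronwall give \eqref{fl}. The equation expresses $\partial_tY$ through $h$ and two space derivatives of $Y$, so the last assertion follows by induction on the number of time derivatives.
\end{proof}

\section{Energy Estimates for the Kinetic Remainder}

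\begin{prop}\label{kinetic}
Let $k\ge2$. Let $\bar U$ be admissible on $I_\e$ with $\bR_k(\bar U)=\ON(\e^k)$, and put $\bar F=\mathcal F_k[\bar U]$. If $\|F(0)-\bar F(0)\|_{(\e)}\le C\e^k$ and $\e$ is small, then the solution $F$ of \eqref{vpb} exists on $I_\e$, and $\sup_{I_\e}\|F-\bar F\|_{(\e)}\le C'\e^k$.
\end{prop}

The proof uses the following lemma. In this section $c_0$ and $C_0$ do not depend on $\eta$, while $c$ and $C$ may.

\begin{lemma}\label{coer}
Let $m=M_U+\eta\omega_M$. For small $\eta>0$, all $U\in\mathcal K$ and all microscopic $g$,
\[
-\int\frac{gL_Ug}m\,dv\ge c_0\int\lv\frac{g^2}{\omega_M}\,dv .
\]
Moreover $\epsilon_\eta:=\sup_{\mathcal K}\big(\int\lv^7(1-M_U/m)^2\omega_M\,dv\big)^{1/2}\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $\varpi=(m/M_U)^{1/2}$. The function $y\mapsto\log(1+\eta e^y)$ is $1$-Lipschitz, and $\log(\omega_M/M_U)$ equals $\frac12(1-\theta/\theta_M)|\tv|^2$ plus an affine function. So \eqref{weight} holds uniformly in $\eta$ and $U$. As $\eta\to0$, $\varpi\to1$ uniformly on bounded sets. This gives $\epsilon_\eta\to0$. With the uniform tail bound following \eqref{weight}, it also gives $\varpi^{-1}\mathsf K\varpi\to\mathsf K$ in operator norm.

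Put $f=g/\sqrt m$. For a collision invariant $\psi$,
\[
\int f\psi\sqrt{M_U}\,dv=\int f\psi(\sqrt{M_U}-\sqrt m)\,dv=O(\sqrt\eta)\|f\|_{L^2_v}.
\]
By the coercivity of $\nu-\mathsf K$, for small $\eta$,
\[
-\int\frac{gL_Ug}m\,dv=\rho\sqrt\theta\int f\,(\nu-\varpi^{-1}\mathsf K\varpi)f\,dv\ge c_0\int\lv f^2dv .
\]
Finally, $m\le C_0\omega_M$.
\end{proof}

\subsection{The remainder equations}

For functions of $(x,v)$, let $\|\cdot\|$ now denote the norm of $L^2(\omega_M^{-1}dxdv)$. Put $\|f\|_\pm=\|\lv^{\pm1/2}f\|$ and $D=\e\partial_x$. The corresponding norms in $v$ alone satisfy \cite{GPS}
\begin{equation}\label{Q}
|Q(f,f')|_-\le C_0(|f|_+|f'|+|f|\,|f'|_+).
\end{equation}
Derivatives in both $x$ and $v$ act on $Q$ by Leibniz's rule.

Let $R=F-\bar F$. While $\e^{-3/2}\|R\|_{(\e)}$ is small, the solution is constructed and continued by the usual iteration with implicit loss term, as in \cite{G02}. Indeed, the integral part of $L_{\bar U}$ is bounded, by Section 2.1. The other collision terms are absorbed by the loss term, by \eqref{Q}, and so is the factor $E\cdot v$ produced by the weight. It therefore suffices to prove the a priori estimate.

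Write $\bar F=\bar M+\bar G$ with $\bar M=M_{\bar U}$, and $F=M_U+G$ with $G$ microscopic. Set
\[
Y=U-\bar U=(\varrho,w,\vartheta,e),\qquad g=G-\bar G,\qquad\Phi=M_U-\bar M,\qquad R=\Phi+g .
\]
The operators $L$, $P$, $\bar M'$ and the variable $\tv$ refer to $\bar U$, whereas $T$ contains the true field $E$.

By \eqref{split} and \eqref{Gn}, $\bar F$ solves \eqref{vpb} up to the error $\bar M'h+\Upsilon$, where
\[
h=\bR_k(\bar U)=h_1+\nabla\cdot h_2,\qquad \Upsilon=\e^kP^\perp(T-e\cdot\nabla_v)G_k-\sum_{i,j\le k<i+j}\e^{i+j-1}Q(G_i,G_j).
\]
Let $\zeta(t)=\sum_{j\le k+1}\|\partial_t^j\nabla\bar U\|_{H^{k+10}}$, so that $\zeta\le C$ and $\e\int\zeta^2dt\le C$. By Lemma \ref{form},
\[
\nabla\bar M=O(\zeta),\qquad\bar G=O(\e\zeta),\qquad\Upsilon=O(\e^k\zeta).
\]
These bounds hold in $L^2_x\cap L_x^\infty$, with five derivatives and any power of $\lv$. Put
\[
\ell_1=\|h_1\|,\qquad \ell_2=\e^{-1/2}\|h_2\|+\e^{1/2}(\|h\|_{H^4}+\e^k\zeta),\qquad\gamma=\gamma_4+\e\zeta^2 .
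\]
Since $\|h\|_{H^4}^2\le2\|h\|_{H^4}\|h_1\|_{H^4}+C\|h_2\|_{H^5}^2$, we have
\begin{equation}\label{ell}
\|\ell_1\|_{L^1_t}+\|\ell_2\|_{L^2_t}\le C\e^k,\qquad\|\gamma\|_{L^1_t}\le C .
\end{equation}

Define
\begin{gather*}
\cE=\sum_{|\alpha|\le4}\|D^\alpha Y\|^2+\sum_{|\alpha|+|\beta|\le4}\|D^\alpha\partial_v^\beta g\|^2,\qquad \cD=\cD_Y+\sum_{j=0}^4\cD_j,\\
\cD_Y=\frac1\e\sum_{1\le|\alpha|\le4}\|D^\alpha Y\|^2,\qquad \cD_j=\frac1\e\sum_{|\beta|=j,\ |\alpha|\le4-j}\|D^\alpha\partial_v^\beta g\|_+^2 .
\end{gather*}
We assume that $\varsigma=\e+\e^{-3/2}\cE^{1/2}$ is small. Then $\cE\asymp\|R\|_{(\e)}^2$, by Moser's inequalities in the variable $x/\e$. Errors will be measured by
\[
\Omega=\zeta\cE^{1/2}+\e^{-1/2}(\varsigma\cD^{1/2}+\ell_2),\qquad
\Err=\gamma\cE+(\gamma\cE\cD)^{1/2}+\varsigma\cD+\ell_1\cE^{1/2}+\ell_2\cD^{1/2}.
\]
Note that $\Omega\,(\e\cD)^{1/2}\le\Err$.

Call $g$, $DY$ and their derivatives \emph{dissipated}; their norms are at most $(\e\cD)^{1/2}$. Besides $h$ and $\Upsilon$, three kinds of terms are $O(\Omega)$ in $\|\cdot\|_-$:
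\begin{itemize}
\item[(1)] linear terms with a coefficient $O(\zeta)$;
\item[(2)] dissipated linear terms with a bounded coefficient;
\item[(3)] $\e^{-1}$ times a nonlinear term with a dissipated factor, when each factor carries at most four derivatives $D,\partial_v$ and there are at most five in total.
\end{itemize}
For (3), use \eqref{Q} and Sobolev's inequality in $x/\e$, which costs $\e^{-3/2}$.

We have $\e^{-1}\{Q(F,F)-Q(\bar F,\bar F)\}=\e^{-1}Lg+\Xi$, where $\Xi=\e^{-1}\{2Q(R,\bar G)+Q(2\Phi+g,g)\}$. Hence
\[
TR=\e^{-1}Lg+\Xi-e\cdot\nabla_v\bar F-\bar M'h-\Upsilon .
\]
Apply $D^\alpha$ with $1\le|\alpha|\le4$. Since $D\bar U=O(\e\zeta)$, the commutator $\e^{-1}[D^\alpha,L]g$ is of kind (1). The terms $D^\alpha\Xi$, $[D^\alpha,T]R$ and $D^\alpha(e\cdot\nabla_v\bar F)$ are of kinds (1)--(3). So
\begin{equation}\label{Req}
\|TD^\alpha R-\e^{-1}LD^\alpha g\|_-\le C\Omega .
\end{equation}
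The chain rule, with $\|\,|\nabla\bar U|\,Y\|\le C\|\nabla Y\|$, gives for the same $\alpha$
\begin{equation}\label{chain}
\|D^\alpha R\|_+\le C(\e\cD)^{1/2},\qquad\|D^\alpha R-\bar M'D^\alpha Y-D^\alpha g\|_+\le C\e\Omega .
\end{equation}

Write $P_U^\perp(v\cdot\nabla M_U)=\mathbf a(U)\nabla U$, and put
\[
A=\mathbf a(\bar U)\nabla Y=\bar M\Big\{\big(\tv\otimes\tv-\tfrac13|\tv|^2\mathrm{Id}\big):\nabla w+\frac{|\tv|^2-5}{2\sqrt{\bar\theta}}\,\tv\cdot\nabla\vartheta\Big\}.
\]
Subtracting \eqref{split} for $\bar F$ from \eqref{split} for $F$, we get
\begin{gather}
\bR_0(U)-\bR_0(\bar U)=\mathbf J(U,G)-\mathbf J(\bar U,\bar G)-h,\label{Yeq}\\
Tg-P(v\cdot\nabla g)+A-\e^{-1}Lg=\Xi',\label{geq}
\end{gather}
where
\[
\Xi'=\Xi-\Upsilon-e\cdot\nabla_v\bar G+(P_U-P)(v\cdot\nabla G)-(\mathbf a(U)-\mathbf a(\bar U))\nabla U .
\]
By (1)--(3), $\|D^\alpha\partial_v^\beta\Xi'\|_-\le C\Omega$ for $|\alpha|\le3$ and $|\alpha|+|\beta|\le4$.

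\subsection{Proof of Proposition \ref{kinetic}}

Let $m=\bar M+\eta\omega_M$ and $(f,f')_m=\iint\bar\theta ff'm^{-1}dvdx$. Since $\lv^3\bar M\le C\omega_M$, we have $|T\log(\bar\theta/m)|\le C\lv$. Thus
\begin{equation}\label{Tm}
(Tf,f)_m=\frac12\frac d{dt}\|f\|_m^2+O(\|f\|_+^2).
\end{equation}
We use this only when $\|f\|_+^2\le C\e\cD$, so the last term is at most $C\Err$.

\medskip
\textbf{Step 1: no derivatives.} Apply \eqref{energy} to \eqref{Yeq}. Since $\bR_0(U)=\mathbf J(U,G)$, the derivatives $\partial_t\rho$ and $\partial_t\theta$ are $O(|\nabla U|+|\nabla G|)$. Apart from $\mathbf J(\bar U,g)$ and $h$, all terms are therefore bounded by
\[
C\int(|\nabla\bar U|+|\nabla\bar G|)|Y|^2dx+C\int(|\nabla Y|+|\nabla g|)|Y|^2dx .
\]
We have $\|\nabla Y\|+\|\nabla g\|+\|Y\|_{L^6}\le C(\cD/\e)^{1/2}$ and $\|Y\|_{L^3}\le C(\cE/\e)^{1/2}$. By \eqref{gamma}, the first integral is at most $C\gamma\cE+C(\gamma\cE\cD)^{1/2}$. The second is at most $C\varsigma\cD$. The term $h$ is treated as in Section 4.

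Next, $S_{\bar U}Y\cdot Y'=\bar\theta\int(\bar M'Y)(\bar M'Y')\bar M^{-1}dv$ when $Y'$ has no field component. An integration by parts in $x$ gives
\[
\langle S_{\bar U}\mathbf J(\bar U,g),Y\rangle=-\iint\bar\theta\,\frac{\bar M'Y}{\bar M}\,v\cdot\nabla g=\iint\bar\theta\,\frac{Ag}{\bar M}+O(\zeta\|Y\|\|g\|).
\]
Now take the product of \eqref{geq} with $g$ in $(\cdot,\cdot)_m$, and add. Since $g$ is microscopic, the terms containing $A$ and $P$ combine into
\[
\iint\bar\theta\,\frac{A-P(v\cdot\nabla g)}{\bar M}\Big(1-\frac{\bar M}m\Big)g\ \le\ C_0\epsilon_\eta(\|\nabla Y\|+\|\nabla g\|)\|g\|\ \le\ C_0\epsilon_\eta(\cD_Y+\cD_0).
\]
The collision term is coercive by Lemma \ref{coer}.

\medskip
\textbf{Step 2: $x$-derivatives.} Pair the expression in \eqref{Req} with $D^\alpha R$ and use \eqref{chain}. The functions $D^\alpha g$ and $LD^\alpha g$ are microscopic. So Lemma \ref{coer} applies to $D^\alpha g$, and
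\[
|(LD^\alpha g,\bar M'D^\alpha Y)_m|=\Big|\iint\bar\theta\,\frac{\bar M'D^\alpha Y}{\bar M}\Big(1-\frac{\bar M}m\Big)LD^\alpha g\Big|\le C_0\epsilon_\eta\|D^\alpha Y\|\|D^\alpha g\|_+ .
\]
Let $\cE_x=\langle S_UY,Y\rangle+\|g\|_m^2+\sum_{1\le|\alpha|\le4}\|D^\alpha R\|_m^2$. Steps 1 and 2 give
\begin{equation}\label{k1}
\frac d{dt}\cE_x+c_0\cD_0\le C_0\epsilon_\eta(\cD_Y+\cD_0)+C\Err .
\end{equation}
The moments of $R$ determine $(\varrho,w,\vartheta)$, and $\|\nabla e\|=\|\varrho\|$. Hence $\cE_x\ge c_0\sum_{|\alpha|\le4}(\|D^\alpha Y\|^2+\|D^\alpha g\|^2)$.

\medskip
\textbf{Step 3: macroscopic dissipation.} Put
\[
\Sigma=\frac1{\bar\rho}\int\tv\otimes\tv\,g\,dv,\qquad \mathsf q=\frac{\sqrt{\bar\theta}}{5\bar\rho}\int\tv|\tv|^2g\,dv .
\]
The same moments of $A$ are $\sigma(w)$ and $\nabla\vartheta$. Let a subscript $\alpha$ denote $D^\alpha$. For $|\alpha|\le3$, \eqref{Yeq} and \eqref{geq} give
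\[
\|\mathbf H_{\bar U}Y_\alpha\|+\|\partial_t\Sigma_\alpha+\sigma(w_\alpha)\|+\|\partial_t\mathsf q_\alpha+\nabla\vartheta_\alpha\|\le C_0(\cD_0/\e)^{1/2}+C\Omega .
\]
We differentiate the cross terms below in time. When $\partial_t$ falls on the factor carrying $\nabla$, we integrate by parts in $x$. The one exception is $\langle\Sigma_\alpha,\sigma(e_\alpha)\rangle$, which is estimated as it stands. Using $\|\sigma(w)\|^2\ge2\|\nabla w\|^2$ and $\langle e,\nabla\varrho\rangle=-\|\nabla e\|^2$, we obtain
\begin{align*}
\e\frac d{dt}\{\langle\Sigma_\alpha,\sigma(w_\alpha)\rangle+\langle\mathsf q_\alpha,\nabla\vartheta_\alpha\rangle\}+\e\|\nabla(w_\alpha,\vartheta_\alpha)\|^2&\le C_0\cD_0^{1/2}(\cD_0+\cD_Y)^{1/2}+C\Err,\\
\e\frac d{dt}\langle w_\alpha,\nabla\varrho_\alpha\rangle+c_0\e\|\nabla(\varrho_\alpha,e_\alpha)\|^2&\le C_0\e\|\nabla(w_\alpha,\vartheta_\alpha)\|^2+C_0\cD_0+C\Err .
\end{align*}
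Add a small multiple of the second line to the first, and sum over $\alpha$. This yields a functional $\mathcal I$ with $|\mathcal I|\le C_0\cE_x$ and
\begin{equation}\label{k2}
\frac d{dt}\mathcal I+c_0\cD_Y\le C_0\cD_0+C\Err .
\end{equation}
Choose first $c_1$ small, and then $\eta$ small. By \eqref{k1} and \eqref{k2},
\begin{equation}\label{k3}
\frac d{dt}(\cE_x+c_1\mathcal I)+c(\cD_Y+\cD_0)\le C\Err .
\end{equation}

\medskip
\textbf{Step 4: $v$-derivatives.} Apply $D^\alpha\partial_v^\beta$ to \eqref{geq}, with $|\beta|=j\ge1$ and $|\alpha|\le4-j$. Derivatives of collision invariants are collision invariants, so $D^\alpha\partial_v^\beta g$ is microscopic and Lemma \ref{coer} applies. Consider the terms coming from $A$, $P(v\cdot\nabla g)$, $[\partial_v^\beta,v\cdot\nabla]$ and $\e^{-1}[\partial_v^\beta,L]$. In $\|\cdot\|_-$ they are at most $C\e^{-1/2}(\cD_Y+\sum_{i<j}\cD_i)^{1/2}$. All other terms are $O(\Omega)$. Hence
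\begin{equation}\label{k4}
\frac d{dt}\sum_{|\beta|=j,\,|\alpha|\le4-j}\|D^\alpha\partial_v^\beta g\|_m^2+c\cD_j\le C\Big(\cD_Y+\sum_{i<j}\cD_i\Big)+C\Err .
\end{equation}

Add \eqref{k4} for $j=1,\dots,4$ to \eqref{k3}, with successively smaller coefficients. We get $\frac d{dt}\tilde\cE+c\cD\le C\Err$ with $\tilde\cE\asymp\cE$. While $\varsigma$ is small, this gives
\[
\frac d{dt}\tilde\cE\le C(\gamma\tilde\cE+\ell_1\tilde\cE^{1/2}+\ell_2^2).
\]
By \eqref{ell} and Gronwall's inequality, $\cE^{1/2}\le C\e^k$. As $k\ge2$, it follows that $\varsigma\le C\e^{1/2}$, and the continuity argument closes.\qed

\begin{remark}
The iteration in Section 5.1 preserves nonnegativity, and Theorem \ref{main} admits nonnegative data. To obtain them, cut off $\sum_{1\le n<k}\e^nF_n(0)$ smoothly at $|v|^2\sim C_1|\log\e|$, and restore the density with a multiple of $F_0(0)$. For large $C_1$ the change is $O(\e^k)$. The result is nonnegative for small $\e$, because $|F_n(0)|\le C_qF_0(0)^q$ for every $q<1$ by Lemma \ref{form}.
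\end{remark}

\section{Proof of Theorem \ref{main}}

\textbf{Step 1: the resummed expansion.} Let $j=1$, and then $j=2$. On a fixed interval $[0,t_0]$, Proposition \ref{fluid} with $\bar U=U_0+\e U_1$ gives $U^{(j)}=U_0+\e U_1+\OX(\e^2)$. On $I_\e\cap[t_0,\infty)$ we take $\bar U=U_j^b$, which is admissible on $I_\e$ by Lemma \ref{Ub}. The forcing is
\[
h=-\bR_1(U_1^b)\quad(j=1),\qquad h=-\bR_2(U_2^b)+\e^2(\bD_2[U^{(1)}]-\bD_2[U_2^b])\quad(j=2).
\]
Once $U^{(1)}$ is constructed, the last term is $\ON(\e^2)$ by \eqref{lip}. The number $\delta_0$ does not depend on $t_0$. By \eqref{tail}, the smallness condition therefore holds if $t_0$ is large and then $\e$ is small. So $U^{(1)}$ and $U^{(2)}$ exist on $I_\e$ and equal $U^a+\OX(\e)$. Moreover, by \eqref{fl} and \eqref{tail},
\begin{equation}\label{o}
\lim_{t_0\to\infty}\limsup_{\e\to0}\e^{-1}\|U^{(2)}-U_2^b\|_{\mathcal X^4(I_\e\cap[t_0,\infty))}=0 .
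\end{equation}

Suppose $j\ge2$ and $U^{(j)}-U^{(j-1)}=\OX(\e^{j-1})$. By \eqref{scheme} and \eqref{lip},
\begin{equation}\label{resj}
\bR_J(U^{(j)})=\ON(\e^j)\qquad\text{for every }J\ge j .
\end{equation}
Apply Proposition \ref{fluid} with $\bar U=U^{(j)}$ and $h=-\bR_{j+1}(U^{(j)})$. It shows that $U^{(j+1)}$ exists on $I_\e$ and that $U^{(j+1)}-U^{(j)}=\OX(\e^j)$. By induction and \eqref{lip},
\begin{equation}\label{Fjk}
\sup_{I_\e}\|F^{(k)}-F^{(j)}\|_{(1)}\le C\e^j,\qquad1\le j\le k .
\end{equation}

\textbf{Step 2: comparison with the Hilbert series.} We claim that on $I_\e$
\begin{equation}\label{cmp}
\Big\|F^{(k)}-\sum_{n<N}\e^nF_n-\mathsf Mr_N(\e t\Gamma)V_0\Big\|_{(1)}\le C(\e^N\lt^{N-1}+\e^k).
\end{equation}
Let $J=\max(N,k)$ and $1\le t_1\le c_2/\e$, and put $\delta=\e^{N+1}t_1^N+\e^k$. On $[0,t_1]$, the difference $Y=U^{[N]}-U^{(k)}$ is $\OX(\e)$, and $Y(0)=O(\delta)$. If $Y=\OX(\delta')$, then \eqref{resN}, \eqref{resj} and \eqref{lip} give
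\[
\bR_1(U^{[N]})-\bR_1(U^{(k)})=\ON(\delta+\e\delta').
\]
For small $c_2$, Proposition \ref{fluid} applies with $\bar U=U^{(k)}$ and yields $Y=\OX(\delta+\e\delta')$. After $k$ repetitions, $Y=\OX(\delta)$. Taking $t_1=\lt$ and using \eqref{taylor}, we obtain \eqref{cmp} for $\e\lt\le c_2$.

On all of $I_\e$, \eqref{w3} and $U^{(k)}=U^a+\OX(\e)$ give \eqref{cmp} with $N=1$. Subtract from it the terms estimated in \eqref{Fn}. The left side of \eqref{cmp} is then at most $C\sum_{n=1}^N\e^n\lt^{n-1}$. This proves \eqref{cmp} for $\e\lt\ge c_2$.

\medskip
\textbf{Step 3: the kinetic solution.} By \eqref{cmp} with $t=0$ and $N=k$, $\|F^\e(0)-F^{(k)}(0)\|_{(\e)}\le C\e^k$. Proposition \ref{kinetic} and \eqref{resj} show that $F^\e$ exists on $I_\e$, with
\begin{equation}\label{last}
\|F^\e-F^{(k)}\|_{(\e)}\le C\e^k,\qquad\|F^\e-F^{(k)}\|_{\sup}\le C\e^{k-3/2}.
\end{equation}
Together with \eqref{cmp} and \eqref{Fjk}, this proves \eqref{lead} and (iii).

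\medskip
\textbf{Step 4: the leading term.} We have
\[
r_N(y)=(-1)^N\int_0^y\frac{(y-y')^{N-1}}{(N-1)!}e^{-y'}dy',\qquad\text{so}\quad|r_N(y)|\asymp\frac{y^N}{1+y}\quad(y\ge0).
\]
By Taylor's formula in $\tau$ and \eqref{z}, $\|r_N(\e t\Gamma)V_0\|_{L^\infty}\le C(\e t)^N\lt^{-b}$. With \eqref{cmp} and \eqref{last}, this gives (ii).

By Plancherel's theorem, $\|r_N(\e t\Gamma)V_0\|_{H^4}\le C(\e t)^N/(1+\e t)$. Since $\bN(V_0)\in L^1_tL^2$, $e^{-t\cA}V_0(t)$ converges in $L^2$. If $U_0\not\equiv U_*$ the limit is nonzero, because $\|V_0(t)\|\ge c\|V_0(0)\|$. For large $t$, a fixed annulus of frequencies therefore carries a fixed positive part of $\|V_0(t)\|$. Hence
\[
\|\mathsf Mr_N(\e t\Gamma)V_0\|_{(\e)}\ge c\,\frac{(\e t)^N}{1+\e t}.
\]
The ratio of $\e^N\lt^{N-1}$ to $(\e\lt)^N/(1+\e t)$ is at most $\lt^{-1}+\e$. So \eqref{lead} gives \eqref{two}. If $N\le k$, then $\e^k\le\e^N\lt^{N-1}$ is absorbed in the same way. This proves (i).

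\medskip
\textbf{Step 5: the slow limit.} Let $k\ge3$ and $t=\tau/\e$, with $0<\tau<\tau_*$ fixed; if $\tau_*<\infty$, take $\tau_0\ge\tau$. As $\e\to0$, $U^a-U_0=o(\e)$ in $L^\infty$, by \eqref{w1}. Also $\tilde y$ and $\cT_{E^a}W$ tend to zero in $L^\infty$. By \eqref{o},
\[
U^{(k)}=U_0+\e Z(\tau)+o(\e)\quad\text{in }L^\infty .
\]
At this time $\|\nabla U^{(k)}\|_{L^\infty}=O(\e)$, so the microscopic part of $F^{(k)}$ is $O(\e^2)$. Since $U_0(t)\to U_*$ uniformly, \eqref{last} gives $\e^{-1}R_1^\e(\tau/\e)\to\mathsf MZ(\tau)$ in $\|\cdot\|_{\sup}$. If $\tau_*<\infty$, these limits are unbounded as $\tau\to\tau_*$, by Lemma \ref{leray}. This proves (iv).\qed

\end{document}
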